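\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\e}{{\boldsymbol e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fr}{\mathsf{f}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}

\begin{document}

\title[Hermite-Pad\'e approximants with overlapping supports]{A short proof of strong asymptotics for Hermite-Pad\'e approximants with overlapping symmetric supports}
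\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Type II Hermite-Pad\'e approximants to the Cauchy transforms of two analytic complex weights on $[-1,a]$ and $[-a,1]$ obey Szeg\H{o}-type formulae. Aptekarev, Van Assche, and Yattselev proved this with theta functions and three separate analyses of a $3\times3$ Riemann-Hilbert problem, one for each regime of the overlap. We give a single scalar argument for all $a\in(0,1)$. The denominator and the two remainders are assembled into one nearly holomorphic section of a line bundle, and an a priori $\db$-estimate shows that this section is close to the Nuttall-Szeg\H{o} function. The proof needs less analyticity of the ratio of the weights, and at the critical overlap $a=1/\sqrt2$ it improves the error from $n^{-1/6}$ to $n^{-1/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

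Fix $a\in(0,1)$, put $F_1:=[-1,a]$ and $F_2:=[-a,1]$, and let $\rho_1,\rho_2$ be holomorphic and zero-free near $[-1,1]$. The diagonal \emph{type II Hermite-Pad\'e approximant} to the pair
\[
f_i(z):=\frac1{2\pi\ii}\int_{F_i}\frac{\rho_i(x)}{x-z}\,\dd x,\qquad i\in\{1,2\},
\]
consists of two rational functions $P_n^{(i)}/Q_n$, where $Q_n\not\equiv0$, $\deg Q_n\le2n$, and
\begin{equation}
\label{HP}
R_n^{(i)}(z):=\big(Q_nf_i-P_n^{(i)}\big)(z)=\cO\big(z^{-n-1}\big)\quad\text{as}\quad z\to\infty.
\end{equation}

The behavior of such approximants depends on the relative position of the supports. For disjoint intervals (Angelesco systems), Gonchar and Rakhmanov \cite{GR} found that the poles may leave part of an interval empty and that the approximants may diverge on open sets. Strong asymptotics are in \cite{Ap88,Ya16}, and for touching intervals they go back to Kalyagin \cite{Kal}. For two suitably related measures on one interval, Nikishin \cite{Nik} proved convergence everywhere off the support. Nuttall \cite{Nut84} predicted that in general the leading term solves a boundary value problem on a compact Riemann surface.

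For the overlapping intervals $F_1,F_2$ this prediction was confirmed by Aptekarev, Van Assche, and Yattselev \cite{AVY}, following work of Stahl \cite{St} and the genus zero theory of \cite{AKV}. Theirs is the only proof we know. It determines the global structure of the curves on which two branches of an Abelian integral have equal real parts, builds the leading term from Cauchy kernels and theta functions, and applies the Deift-Zhou method separately for $a<1/\sqrt2$, $a=1/\sqrt2$, and $a>1/\sqrt2$. The critical case needs an error function parametrix at infinity, the parameter-dependent model problem of Deschout and Kuijlaars \cite{DK}, and an additional correction because the matching condition fails. This failure is typical of problems of size larger than two, see \cite{Mo}.

Our proof makes three changes. First, we do not solve any Riemann-Hilbert problem. A polynomial $Q_n$ exists by linear algebra, and we estimate it, working with one scalar object on the Riemann surface. In the local coordinate of the surface the estimate is invariant under scaling. Shrinking discs therefore cost nothing, and the matching difficulty does not arise. No local model is needed at infinity. Second, lenses are opened with smooth cutoff functions. Then only a few inequalities along the coordinate axes are required, and the global shape of the level curves plays no role. Third, existence and bounds for the leading term come from the Riemann-Roch and Montel theorems, without any formula for it.

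Several ingredients are borrowed. The curve, the boundary value problem, and the linear combinations that open the lenses come from \cite{AVY}. So do the intermediate value scheme of Section~\ref{ssec:param} and the divisor argument of Section~\ref{ssec:adm}. Estimating Pad\'e polynomials through a scalar problem on a surface is the method of Nuttall \cite{Nut90} and Suetin \cite{Su}, and the use of $\db$-problems in steepest descent is due to McLaughlin and Miller \cite{MM}. A priori bounds are used in a different way by Piorkowski \cite{Pi}. Our local models are the Airy and Bessel functions of \cite{DKMVZ,KMVV} and the integrals of \cite{DK} with all parameters set to zero. None of the results of these papers is assumed. We use only classical complex analysis, the basic theory of compact Riemann surfaces \cite{Fo}, and the properties \eqref{Airy} of the Airy function.

Sections~\ref{sec:RS} and~\ref{sec:NS} describe the surface and the leading term. Section~\ref{sec:HP} states the main theorem and compares it with the formulation in \cite{AVY}. The proofs occupy Sections~\ref{sec:MOP}--\ref{sec:dbar}.

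Throughout, the real axis is oriented to the right, the imaginary axis is oriented upward, and the subscripts $+$ and $-$ denote traces from the left and from the right of an oriented arc. An arc $\Delta$ without its endpoints is $\Delta^\circ$. The constants in $\cO$, $\lesssim$, $\asymp$, and the constants $\kappa>0$, do not depend on $n$.

\section{Riemann Surface}
\label{sec:RS}

Put $A(z):=(z^2-1)(z^2-a^2)$ and $p_*:=\sqrt{(1+a^2)/3}$. Let $\RS$ be the Riemann surface of
\begin{equation}
\label{h}
A(z)h^3-3(z^2-p^2)h-2z=0.
\end{equation}
In \emph{Case I}, $a<1/\sqrt2$ and $p\in(a,p_*)$. In \emph{Case II}, $a=1/\sqrt2$ and $p=p_*=a$. In \emph{Case III}, $a>1/\sqrt2$ and $p=p_*<a$. The roots of \eqref{h} satisfy
\begin{equation}
\label{disc}
\prod_{j<k}(h_j-h_k)^2=\frac{108\,S}{A^3},\qquad
\begin{aligned}
S(z)&:=(z^2-p^2)^3-z^2A(z)\\
&\phantom{:}=3(p_*^2-p^2)z^4+(3p^4-a^2)z^2-p^6.
\end{aligned}
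\end{equation}
The polynomial $S$ has exactly one positive zero $b$. The signs of $S(a)$ and $S(p)$ show that $b$ lies strictly between $a$ and $p$, unless $a=b=p$. If $p<p_*$, there are also two zeros $\pm\ii c$, $c>0$. Set
\[
\Delta_1:=\{x\in\R:|x|\le\min(a,b)\},\qquad \Delta_2:=\{x\in\R:\max(a,b)\le|x|\le1\},
\]
and define a further cut $\Delta_0$, a part $J$ of the imaginary axis, the gaps $G\subset\R$, and an index $\iota$ by
\[
\begin{array}{l|c|c|c|c}
&\Delta_0&J&G&\iota\\ \hline
\text{Case I}&\{\ii y:|y|\ge c\}\cup\{\infty\}&(-\ii c,\ii c)&\{a\le|x|<b\}&2\\
\text{Case II}&\varnothing&\ii\R&\varnothing&\\
\text{Case III}&\varnothing&\ii\R\cup\{\infty\}&\{b<|x|\le a\}&1
\end{array}
\]
The three roots are holomorphic in the open first quadrant. Label them so that $h_0>h_1>h_2$ on $(1,\infty)$, and extend them to the other quadrants by
\begin{equation}
\label{sym}
h_k(\bar z)=\overline{h_k(z)},\qquad h_k(-z)=-h_k(z).
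\end{equation}
Then $zh_0\to2$ and $zh_1,zh_2\to-1$ at infinity. The sheet carrying $h_k$ is $\RS^{(k)}$, and $z^{(k)}$ is its point over $z$. The points $\infty^{(k)}$ are approached from the right half-plane.

\begin{theorem}
\label{thm:RS}
The surface $\RS$ is obtained by gluing $\RS^{(0)}$ to $\RS^{(i)}$ crosswise along $\Delta_i$, $i\in\{1,2\}$, and $\RS^{(1)}$ to $\RS^{(2)}$ along $\Delta_0$. Its genus $g$ is $2$ in Case I and $1$ otherwise. The function $N(\z):=\re\int^\z h\,\dd z$ is single-valued on $\RS$ in Cases II and III, and for at least one $p\in(a,p_*)$ in Case I.
\end{theorem}

In Case I we fix any such $p$. Write $N_k(z):=N(z^{(k)})$, and let $\Phi:=\exp\int h\,\dd z$ be the multi-valued function with $|\Phi|=e^N$.

\begin{proposition}
\label{prop:periods}
The function $\Phi$ is never single-valued on $\RS$. Its square is single-valued in Cases II and III, but not in Case I.
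\end{proposition}

\begin{proposition}
\label{prop:local}
At a ramification point $\e$ of order $m$, lying over $e$, there are a coordinate $s$ vanishing at $\e$ and a holomorphic function $\phi(z)$ such that $\zeta:=s^m$ is a conformal function of $z$ and
\[
\begin{array}{l|l|c|l}
&e&m&\log\Phi\\ \hline
\text{hard edge}&\pm1;\ \pm a\text{ in Cases I, III}&2&\phi-2s\\
\text{soft edge}&\pm\ii c;\ \pm b\text{ in Cases I, III}&2&\phi-\frac23s^3\\
\text{triple point}&\pm a\text{ in Case II}&3&\phi-\frac32s^2+\cO(s^4)
\end{array}
\]
At a hard edge of $\Delta_i$, and at a triple point with $i=1$, the function $\zeta$ is negative on $\Delta_i^\circ$, and $s$ is its principal $m$-th root on $\RS^{(i)}$. At a triple point $\zeta$ is linear.
\end{proposition}

Put $\Pi_i:=\{z:\re z\in\Delta_i^\circ,\ |\im z|<\delta_0\}$, where $\delta_0>0$ is small, and
\[
O:=\{z\in\overline\C:(N_1-N_2)(z)>0\}.
\]
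The difference $N_1-N_2$ is continuous at infinity.

\begin{theorem}
\label{thm:ineq}
\begin{itemize}
\item[(a)] $N_0=N_i$ on $\Delta_i$ and $N_0>N_i$ in $\Pi_i\setminus\R$, $i\in\{1,2\}$.
\item[(b)] $N_\iota>N_0$ on $G$, and $N_1-N_2$ decreases on $[0,1]$.
\item[(c)] $J\subset O$. In Case I, $N_1<N_2$ on both sides of $\Delta_0^\circ$, close to it. In Case II, $(N_1-N_2)(z)=-\kappa\re z^{-2}+\cO(z^{-3})$ at infinity.
\end{itemize}
\end{theorem}

These four statements are proved in Section~\ref{sec:Geom}.

\section{Nuttall-Szeg\H{o} Functions}
\label{sec:NS}

One hypothesis on the weights serves in all three cases. It is assumed from now on.

\begin{condition}
\label{cond}
The ratio $\rho:=\rho_2/\rho_1$ extends holomorphically and without zeros to a neighborhood $V\subset\overline\C$ of $K:=\overline O\cup[-1,1]$.
\end{condition}

Let $H_1$ and $H_2$ be the open left and right half-planes. Put
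\[
(\sigma_1,\sigma_2):=\begin{cases}(\rho_2,\rho_1)&\text{in }H_1,\\(\rho_1,\rho_2)&\text{in }H_2,\end{cases}
\qquad
r:=\frac{\sigma_2}{\sigma_1}=\begin{cases}1/\rho&\text{in }H_1,\\ \rho&\text{in }H_2.\end{cases}
\]
For a function $v$ on $\RS$ write $v^{(k)}(z):=v(z^{(k)})$. Consider functions whose components are holomorphic except for the jumps
\begin{equation}
\label{BVP}
\left\{
\begin{array}{ll}
v^{(i)}_\pm=\pm\sigma_iv^{(0)}_\mp&\text{on }\Delta_i^\circ,\quad i\in\{1,2\},\smallskip\\
v^{(1)}_+=\rho v^{(1)}_-,\quad v^{(2)}_+=-v^{(2)}_-/\rho&\text{on }J,\smallskip\\
v^{(1)}_\pm=v^{(2)}_\mp&\text{on }\Delta_0^\circ.
\end{array}
\right.
\end{equation}
We require $v=\cO\big(|s|^{-(m-1)/2}\big)$ at the ramification points, boundedness near all other finite points, and $v^{(0)}=\cO(z^{2n})$, $v^{(1)},v^{(2)}=\cO(z^{-n-1})$ at infinity.

\begin{theorem}
\label{thm:NS}
The local solutions of this problem are the holomorphic sections of a line bundle $L_n$ of degree $g$ on $\RS$. In particular, there is a global solution $\Psi_n\not\equiv0$.
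\end{theorem}

We call $\Psi_n$ the \emph{Nuttall-Szeg\H{o} function} and denote by $\cD_n$ the divisor of its $g$ zeros as a section of $L_n$. It is unique up to a constant factor unless $\cD_n$ is \emph{special}, that is, linearly equivalent to a different effective divisor. This happens only when $g=2$ and $\cD_n$ is canonical. An infinite set $\N_*\subset\N$ is \emph{admissible} if no limit point of the sequence $\{\cD_n\}_{n\in\N_*}$ is special or contains $\infty^{(0)}$.

\begin{proposition}
\label{prop:adm}
Admissible sets exist. If $g=1$, then $\{n:\cD_n\ne\infty^{(0)}\}$ is admissible.
\end{proposition}

We measure sections of $L_n$, holomorphic or not, by the pointwise norm
\[
\|v\|:=|v|\,e^{-nN}w.
\]
Here $w$ is a fixed weight that equals $|s|^{(m-1)/2}$ near the ramification points, equals $|z|$ near $\infty^{(1)}$ and $\infty^{(2)}$, and is positive and continuous elsewhere. Where the product is discontinuous or undefined we take its upper limit. Fix a smooth conformal metric on $\RS$, with distance $d$ and area element $\dd\mathsf A$, and use it to define $\|\db v\|$. Normalize $\Psi_n$ by $\sup\|\Psi_n\|=1$.

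\begin{theorem}
\label{thm:est}
It holds that
\begin{equation}
\label{lower}
\|\Psi_n(\z)\|\gtrsim\prod_{\w\in\cD_n}d(\z,\w),\qquad\z\in\RS.
\end{equation}
Further, let $\N_*$ be admissible and $n\in\N_*$ be large. Let $v$ be a bounded section of $L_n$ that is locally Lipschitz off a finite set. Assume that $v$ is holomorphic in a fixed neighborhood of $\infty^{(0)}$ and vanishes there at $\infty^{(0)}$. Then, off that finite set,
\begin{equation}
\label{apriori}
\|v(\z)\|\lesssim\int_\RS\frac{\|\db v(\w)\|}{d(\z,\w)}\,\dd\mathsf A(\w).
\end{equation}
\end{theorem}

The results of this section are proved in Section~\ref{sec:N-S}.

\section{Asymptotics of Hermite-Pad\'e Approximants}
\label{sec:HP}

For $i\in\{1,2\}$, let $\Gamma_i$ be the closure in $\overline\C$ of $\{z\in H_i\setminus[-1,1]:N_1(z)=N_2(z)\}$, and put
\begin{equation}
\label{hat}
\widehat\Psi_n^{(i)}:=\begin{cases}\Psi_n^{(1)}&\text{in }H_{3-i},\\ r\Psi_n^{(1)}&\text{in }H_i\cap O,\\ \Psi_n^{(2)}&\text{in }H_i\setminus\overline O.\end{cases}
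\end{equation}
By \eqref{BVP}, this function is holomorphic in $\overline\C\setminus(F_i\cup\Gamma_i)$. Its two traces on $\Gamma_i$ continue to $V_i:=(V\cap H_i)\setminus[-1,1]$ as $r\Psi_n^{(1)}$ and $\Psi_n^{(2)}$. We denote these continuations by $\widehat\Psi^{(i)}_{n\pm}$. Likewise, $\Psi^{(0)}_{n\pm}$ denote the continuations to $\Pi_i$ of the traces of $\Psi_n^{(0)}$. At each point of $\Pi_i\setminus\R$ they are, in some order,
\begin{equation}
\label{cont}
\Psi_n^{(0)}\quad\text{and}\quad\sgn(\im z)\,\Psi_n^{(i)}/\sigma_i.
\end{equation}
Set $C_n^{-1}:=\lim_{z\to\infty}z^{-2n}\Psi_n^{(0)}(z)$. As in \cite{AVY}, $\cO(\epsilon;X)$ stands for a function that becomes $\cO(\epsilon)$ when multiplied by the chordal distances from $z$ to all points of the multi-set $X$.

\begin{theorem}
\label{thm:main}
Assume Condition~\ref{cond} and let $\N_*$ be admissible. Put $\epsilon_n:=n^{-1}$ in Cases I and III, and $\epsilon_n:=n^{-1/2}$ in Case II. For all large $n\in\N_*$, the polynomial $Q_n$ has degree $2n$ and is unique once it is taken monic. Moreover, for $i\in\{1,2\}$,
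\begin{equation}
\label{mainA}
\left\{
\begin{aligned}
Q_n&=C_n\Psi_n^{(0)}\big(1+\cO(\epsilon_n;X_n)\big),\\
R_n^{(i)}&=C_n\widehat\Psi_n^{(i)}\big(1+\cO(\epsilon_n;X_n^{(i)})\big),
\end{aligned}
\right.
\end{equation}
locally uniformly in $\overline\C\setminus(\Delta_1\cup\Delta_2)$ and in $\overline\C\setminus(F_i\cup\Gamma_i)$, respectively, and
\begin{equation}
\label{mainB}
\left\{
\begin{aligned}
Q_n&=C_n\Psi_{n+}^{(0)}\big(1+\cO(\epsilon_n;X_{n+})\big)+C_n\Psi_{n-}^{(0)}\big(1+\cO(\epsilon_n;X_{n-})\big),\\
R_n^{(i)}&=C_n\widehat\Psi_{n+}^{(i)}\big(1+\cO(\epsilon_n;X_{n+}^{(i)})\big)+C_n\widehat\Psi_{n-}^{(i)}\big(1+\cO(\epsilon_n;X_{n-}^{(i)})\big),
\end{aligned}
\right.
\end{equation}
locally uniformly in $\Pi_1\cup\Pi_2$ and in $V_i$, respectively. Each $X$ consists of those zeros of the function in front of the bracket that lie in the stated set and come from $\cD_n$.
\end{theorem}

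This contains the main theorem of \cite{AVY} (Theorem 9 of the arXiv version), where $\epsilon_n=n^{-1/6}$ in Case II. The following comparison is not used in the proof.

\emph{Hypotheses.} In Case I, \cite{AVY} assumes that $\rho$ is holomorphic and zero-free near the closures of all bounded regions in which the $N_k$ are strictly ordered. These closures cover $\overline O$, which meets $[-1,1]$ in an interval by Theorem~\ref{thm:ineq}(b). In Cases II and III, the assumption there is that $\rho$ is constant, or holomorphic and zero-free off a compact part of $\{N_0>N_2>N_1\}\cap H_2$. That set misses $K$ by Theorem~\ref{thm:ineq}. So Condition~\ref{cond} holds in every case.

\emph{Leading terms.} In Case I, \cite{AVY} joins $\pm\ii c$ by a bounded cut passing to the left of $-1$. Leave $\Psi_n$ unchanged on $\RS^{(0)}$ and over $H_2$. Over $H_1$, replace $\big(\Psi_n^{(1)},\Psi_n^{(2)}\big)$ by $\big(\Psi_n^{(1)}/\rho,-\rho\Psi_n^{(2)}\big)$, except beyond that cut, where the two components are simply exchanged. This turns \eqref{BVP} into the boundary value problem that characterizes the Nuttall-Szeg\H{o} functions of \cite{AVY}, and \eqref{hat} into the definition of $\widehat\Psi_n^{(i)}$ given there. Hence $\cD_n$ and all leading terms are the same in both papers, and the sequences $\N_*$ of \cite{AVY} are admissible.

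\emph{Domains.} In \cite{AVY}, \eqref{mainB} is stated on $\delta$-neighborhoods of parts of $\Delta_1\cup\Delta_2$ and $\Gamma_i$. For small $\delta$ these lie in $\Pi_1\cup\Pi_2$ and $V_i$. In Case I this uses that $\Gamma_i$ leaves $\pm\ii c$ at the angle $\pi/6$ to the horizontal, by Proposition~\ref{prop:local}.

\section{Multiple Orthogonal Polynomials}
\label{sec:MOP}

Conditions \eqref{HP} are $2n$ homogeneous linear equations for $2n+1$ coefficients. Let $Q=Q_n$ be \emph{any} non-zero solution. Then
\[
R_n^{(i)}(z)=\frac1{2\pi\ii}\int_{F_i}\frac{Q(x)\rho_i(x)}{x-z}\,\dd x,
\]
because the two sides differ by a polynomial and vanish at infinity. Thus \eqref{HP} says that $Q$ is orthogonal to $1,\dots,x^{n-1}$ with respect to each weight. We order the remainders as we ordered the weights:
\[
(\mathsf R_1,\mathsf R_2):=\big(R_n^{(2)},R_n^{(1)}\big)\ \text{in }H_1,\qquad(\mathsf R_1,\mathsf R_2):=\big(R_n^{(1)},R_n^{(2)}\big)\ \text{in }H_2.
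\]
Their only jumps across the real axis are
\begin{equation}
\label{jumps}
\mathsf R_{1+}-\mathsf R_{1-}=\sigma_1Q\quad(0<|x|<a),\qquad\mathsf R_{2+}-\mathsf R_{2-}=\sigma_2Q\quad(0<|x|<1),
\end{equation}
and they grow at most logarithmically at $\pm a,\pm1$. These facts and the orders at infinity are all that Section~\ref{sec:dbar} uses about the approximants.

\section{Geometry}
\label{sec:Geom}

In Sections~\ref{ssec:real} and~\ref{ssec:param} we work in the closed first quadrant. When $a<1/\sqrt2$ we allow there all $p\in[a,p_*]$. We put $c:=\infty$ if $p=p_*$.

\subsection{Realization of $\RS$}
\label{ssec:real}

The following local facts are read off \eqref{h} and \eqref{disc}. At $e=1$, and at $e=a$ if $a\ne p$, two roots grow like $(z-e)^{-1/2}$, while the third is holomorphic and real on $\R$. If $a=p$, all roots grow like $(z-a)^{-1/3}$. At a zero $e$ of $S$ with $A(e)\ne0$, exactly two roots meet, and their difference vanishes like $(z-e)^{1/2}$. At infinity the roots are unbranched, and for some $\gamma>0$
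\begin{equation}
\label{infty}
h_1-h_2\sim\gamma z^{-2}\quad(p<p_*),\qquad h_1-h_2\sim\gamma z^{-3}\quad(p=p_*).
\end{equation}

\emph{The imaginary axis.} The numbers $g_k:=\ii h_k(\ii y)$, $y>0$, solve the real equation $A(\ii y)g^3-3(y^2+p^2)g-2y=0$, where $A(\ii y)>0$. It has exactly one positive root. This root is simple and equals $g_0$, since $yg_0\to2$. Hence $h_0(0)=-\ii\sqrt3p/a$. By \eqref{disc}, $g_1$ and $g_2$ are real and distinct for $y<c$, and are non-real conjugates for $y>c$. In the latter range $h_1-h_2=2\re h_1$ does not vanish, so \eqref{infty} gives
\begin{equation}
\label{ray}
h_1-h_2=2\re h_1<0\quad\text{on }(\ii c,\ii\infty).
\end{equation}

\emph{The real axis.} By \eqref{disc}, two roots are non-real exactly on $\Delta_1^\circ\cup\Delta_2^\circ$. As $h_0h_1h_2=2z/A$, the real root is positive on $\Delta_1^\circ\cap(0,1)$ and negative on $\Delta_2^\circ$. The roots unbounded at $1$ are the largest and the smallest one, and $h_0$ behaves like a positive multiple of $(z-1)^{-1/2}$. So on $\Delta_2^\circ$ the real root is $h_1$, and $\im h_0<0$. On $\Delta_1^\circ$ we also have $\im h_0<0$, by the value of $h_0(0)$.

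Suppose the real root on $\Delta_1^\circ$ were $h_1$ again. Being real on both sides of $a$, it could not grow like $(z-a)^{-1/2}$ or $(z-a)^{-1/3}$. It would then be real, continuous, and zero-free on $(0,1)$, and yet change sign. Therefore
\begin{equation}
\label{cuts}
h_i=\overline{h_0}\quad\text{and}\quad\im h_0<0\quad\text{on }\Delta_i^\circ,\qquad i\in\{1,2\}.
\end{equation}
In particular $g_1(0)<0=g_2(0)$, so that
\begin{equation}
\label{g12}
g_1<g_2\quad\text{for }0\le y<c.
\end{equation}
If $a\ne b$, then \eqref{cuts} determines the argument of the coefficient of $(z-a)^{-1/2}$ in $h_0$. It follows that $h_0(x)$ tends to $+\infty$ as $x\downarrow a$ when $a<b$, and to $-\infty$ as $x\uparrow a$ when $b<a$. The other unbounded root has the opposite sign. Thus
\begin{equation}
\label{gap}
h_0>h_2>h_1\ \text{on }(a,b)\ \text{if }a<b,\qquad h_0<h_1<h_2\ \text{on }(b,a)\ \text{if }b<a.
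\end{equation}

Reflecting by \eqref{sym}, we obtain the gluing described in Theorem~\ref{thm:RS}. The total ramification is $8$ in Case I and $6$ otherwise, which gives the genus.

\subsection{Choice of the Parameter}
\label{ssec:param}

Define $N_k:=\re\int h_k\,\dd z$ in the first quadrant, with constants such that $N_1(0)=N_0(0)$ and $N_2(1)=N_0(1)$, and put $D:=N_1-N_2$. By \eqref{cuts}, $N_0=N_i$ on $\Delta_i$. By \eqref{ray}, $D$ is constant on $[\ii c,\ii\infty]$, where it equals
\[
I(p):=D(\infty)=\re\int_0^1(h_1-h_0)\,\dd z+\int_1^\infty(h_1-h_2)\,\dd x.
\]
Extend the $N_k$ evenly across both axes. In Cases II and III they form a single-valued function on $\RS$. In Case I they do so if and only if $I(p)=0$. Our choice of constants is forced on any single-valued $N$, so the notation agrees with Section~\ref{sec:RS}.

Take the path in the first integral through the open quadrant. Uniformly in $p$, the integrands are $\cO(|z-1|^{-1/2})$ at $1$ and $\cO(x^{-2})$ at infinity, so $I$ is continuous on $[a,p_*]$. Theorem~\ref{thm:RS} therefore follows from
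\begin{equation}
\label{signs}
\sgn I(p_*)=\sgn\big(a-1/\sqrt2\big),\qquad I(a)>0\quad\text{if }a<1/\sqrt2.
\end{equation}

Let $p=p_*$. In the variable $z^2$ we have the curve of two touching intervals, cf.\ \cite{Kal}. Put $P(t):=t(t-a^2)(t-1)$ and $t:=z^2+z/h$. Taylor's formula for $P(z^2)=z^2A(z)$ about $t$ turns \eqref{h} into
\[
P(t)=(t-z^2)P'(t).
\]
Differentiating this identity gives
\begin{equation}
\label{square}
\dd\log P'(t)=\frac{2z\,\dd z}{t-z^2}=2h\,\dd z.
\end{equation}
Hence $2N_k-\log|P'(t_k)|$ is constant. The constant does not depend on $k$, because $t_i=\overline{t_0}$ on $\Delta_i$. As $z\to+\infty$ we have $N_1,N_2\to-\infty$, and $t_2-t_1=z(h_1-h_2)/(h_1h_2)\to\gamma$. So $t_1$ and $t_2$ tend to the critical points $\tau_1<\tau_2$ of $P$, and
\[
2I(p_*)=\lim_{z\to\infty}\log\left|\frac{P(t_1)}{P(t_2)}\cdot\frac{t_2-z^2}{t_1-z^2}\right|=\log\frac{P(\tau_1)}{-P(\tau_2)}.
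\]
The cubic $P$ has its inflection point at $p_*^2$, so $P(\tau_1)+P(\tau_2)=2P(p_*^2)$. This has the sign of $a-p_*$, which proves the first part of \eqref{signs}.

Let $p=a<1/\sqrt2$, so that $a=b$ and $D(a)=0$. We integrate along the arc used in \cite{AVY,ATY}, in a coordinate that makes it circular. The function $\tau:=\sqrt{z^2-1}/z$ maps the first quadrant conformally onto itself. With $\eta:=h\sqrt{z^2-1}$ we have
\[
\eta^3-3\eta=\frac{2\tau}{1-a^2+a^2\tau^2},\qquad h\,\dd z=\frac{\eta\,\dd\tau}{1-\tau^2}.
\]
Let $\tau=\lambda e^{\ii\varphi}$, $0\le\varphi<\pi/2$, where $\lambda:=\sqrt{1-a^2}/a>1$. This arc runs from a point of the imaginary $z$-axis to $z=a$. On it
\[
\eta^3-3\eta=\big(a\sqrt{1-a^2}\cos\varphi\big)^{-1}>2,
\]
so one root is positive and two are non-real. At $\varphi=0$ we have $\eta_k=g_k\sqrt{1+y^2}$. Hence the arc starts above $\ii c$, where $D=I(a)$, and by \eqref{ray} the difference $\eta_1-\eta_2$ is negative imaginary there. It remains so along the whole arc. Consequently,
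\[
\frac{\dd D}{\dd\varphi}=\ii(\eta_1-\eta_2)\,\re\frac1{\tau^{-1}-\tau}<0,
\]
since $\re(\tau^{-1}-\tau)=(\lambda^{-1}-\lambda)\cos\varphi<0$. Thus $I(a)>D(a)=0$. This proves \eqref{signs} and Theorem~\ref{thm:RS}.

\subsection{The Branches of $N$}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
(a) We have $\partial_y(N_0-N_i)=-\im(h_0-h_i)$, and $\arg(h_0-h_i)=-\pi/2$ on the upper bank of $\Delta_i^\circ$. Near an endpoint $e$, the difference $h_0-h_i$ behaves like a multiple of $(z-e)^\nu$ with $|\nu|\le1/2$. Its argument therefore changes by at most $\pi/4+o(1)$ in the right angle above the cut. So the derivative is positive in the upper half of $\Pi_i$ if $\delta_0$ is small, and symmetry gives the lower half.

(b) The first claim follows from \eqref{gap} and $N_\iota(b)=N_0(b)$. The derivative $D'$ equals $-\frac32h_2$ on $\Delta_1^\circ$, $h_1-h_2$ in the gap, and $\frac32h_1$ on $\Delta_2^\circ$. All three are negative for $x>0$.

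(c) By \eqref{g12}, $D(\ii y)$ strictly decreases on $[0,c)$ to $I(p)$. This limit is zero in Cases I and II and positive in Case III, by \eqref{signs}. Hence $J\subset O$. In Case I, $D$ vanishes on $\Delta_0$, and its normal derivative into $H_2$ is negative by \eqref{ray}. The same holds at infinity in the coordinate $1/z$, by \eqref{infty}. The expansion in Case II also follows from \eqref{infty}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periods}]
By \eqref{cuts} and \eqref{ray}, $N_0$ and $-N_1$ are subharmonic in $\C$. Their Riesz measures have supports $\Delta_1\cup\Delta_2$ and $\Delta_1\cup\Delta_0$, have masses $2$ and $1$ by the growth at infinity, and coincide on $\Delta_1$. The mass $\mu$ of $\Delta_1$ thus lies in $(0,1)$ in Case I and equals $1$ otherwise. Each half of $\Delta_2$ has mass $1-\mu/2$, so a loop around it on $\RS^{(0)}$ multiplies $\Phi$ by $e^{-\pi\ii\mu}$. This gives both negative assertions. In Cases II and III, $\Phi^2$ is a multiple of the rational function $P'(t)$ by \eqref{square}.
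\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For $m=2$, let $\phi$ be the mean of the two local branches of $\log\Phi$. Then $\log\Phi-\phi$ is odd in $(z-e)^{1/2}$ and vanishes to order $1$ or $3$, so the table defines $s$. At a hard edge, $s$ is imaginary on the cut, and $\re s>0$ on $\RS^{(i)}$ by Theorem~\ref{thm:ineq}(a). At the triple point $a$ we have $h_1=-\kappa(z-a)^{-1/3}+\cO(|z-a|^{1/3})$. The sign comes from $h_1<0$ on $(a,1)$, and there is no constant term because $h_0+h_1+h_2=0$. Take $\zeta:=\kappa^{3/2}(z-a)$ and integrate. The point $-a$ is symmetric.
\end{proof}

\section{Construction of the Nuttall-Szeg\H{o} Functions}
\label{sec:N-S}

\subsection{The Line Bundle}
\label{ssec:bundle}

Put $\sigma_0:=1$. Away from $[-1,1]$ only the ratio of the weights enters \eqref{BVP}, so near a point of $\overline J\setminus\{0\}$ we may take $(1,\rho)$ for $(\rho_1,\rho_2)$. Relations \eqref{BVP} then say that the function $v^{(k)}/\sigma_k$ is continuous on $\RS$, except that it changes sign across certain arcs. These are the copy of $J$ on $\RS^{(2)}$ and, for each interval of $\Delta_i^\circ$, one of the two arcs along which $\RS^{(0)}$ and $\RS^{(i)}$ are glued. Exactly $m-1$ of these arcs end at a ramification point of order $m$. Hence near every point there is a solution
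\begin{equation}
\label{frame}
\fr=\pm\sigma_k\,s^{-(m-1)/2}\quad\text{on }\RS^{(k)},
\end{equation}
with suitable signs and branches, where $m=1$ at unramified points. Where \eqref{BVP} imposes only continuity we take $\fr=1$, and at $\infty^{(1)},\infty^{(2)}$ we divide $\fr$ by $z$. The local solutions are precisely the holomorphic multiples of $\fr\Phi^n$, for any local branch of $\Phi$. So they define a line bundle $L_n$, and $\|\fr\Phi^n\|\asymp1$.

Let $v\not\equiv0$ be a meromorphic section of $L_n$. By \eqref{BVP}, $\big(v^{(0)}v^{(1)}v^{(2)}\big)^2$ has no jumps, so it is rational. Its order at a point is twice the total order of the section $v$ over that point, decreased by $m-1$ at a branch point and increased by $4$ at infinity. The total ramification is $2g+4$. Summing the orders gives $2\deg L_n-(2g+4)+4=0$. Thus $\deg L_n=g$, and the Riemann-Roch theorem provides $\Psi_n$. Theorem~\ref{thm:NS} is proved.

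\subsection{Admissible Indices}
\label{ssec:adm}

Put $\cE:=2\infty^{(0)}-\infty^{(1)}-\infty^{(2)}$, so that $\cD_{n+1}\sim\cD_n+\cE$. If a rational function $f$ on $\RS$ has divisor $-k\cE$, then $\log|f|-kN$ is harmonic on $\RS$, hence constant. So $k\cE\sim0$ if and only if $\Phi^k$ is single-valued, and Proposition~\ref{prop:periods} applies. For $g=1$ we get $\cD_{n+2}=\cD_n\ne\cD_{n+1}$, which proves Proposition~\ref{prop:adm} in this case.

Let $g=2$. The classes of $\cD_n-\infty^{(0)}$ lie in the compact torus of divisor classes of degree one. Their limit points form a non-empty set that is invariant under adding $\pm\cE$. Suppose one of them is not the class of a point. Then the indices of a subsequence converging to it form an admissible set, because a special divisor is equivalent to one containing $\infty^{(0)}$.

Otherwise there are points $\w_j\sim\w_0+j\cE$, $j\in\Z$, and consecutive ones are distinct. Since $2\w_j\sim\w_{j-1}+\w_{j+1}$, each $2\w_j$ is special, hence canonical. Then $2\cE\sim2\w_1-2\w_0\sim0$, contrary to Proposition~\ref{prop:periods}.

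\subsection{Uniform Estimates}

We prove Theorem~\ref{thm:est}. Cover $\RS$ by finitely many coordinate discs $\mathfrak U_\alpha$, such that slightly smaller discs still cover $\RS$ and a frame $\fr_\alpha\Phi^n$ is defined near each $\overline{\mathfrak U}_\alpha$. A section $v$ is then a family of functions $v_\alpha$ with $|v_\alpha|\asymp\|v\|$. The transition functions are those of $L_0$ multiplied by locally constant factors of modulus one.

Every sequence of indices has a subsequence along which these factors converge, so that the transition functions tend to those of a bundle $L_\infty$. By Montel's theorem we may also assume that $\Psi_n$ converges to a holomorphic section $\Psi_\infty$ of $L_\infty$. The convergence is uniform on the smaller discs, so $\Psi_\infty\not\equiv0$. By Hurwitz's theorem, $\cD_n$ tends to the divisor of $\Psi_\infty$. Moreover, on suitable smaller discs, $\Psi_{n,\alpha}$ divided by the monic polynomial with the same zeros tends to a zero-free function. So no sequence of indices can violate \eqref{lower}.

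For \eqref{apriori} we may assume that $\db v$ is integrable. Let $T_\alpha$ be the Cauchy transform of $\db v_\alpha$ over $\mathfrak U_\alpha$. Then $v_\alpha-T_\alpha$ is holomorphic; the exceptional points do not contribute, because $v$ is bounded. The function $|T_\alpha|$ is bounded by a multiple of the integral in \eqref{apriori}, and its $L^1$ norm by a multiple of $\int\|\db v\|\,\dd\mathsf A$. By the mean value property of $v_\alpha-T_\alpha$, it suffices to prove
\begin{equation}
\label{L1}
\int_\RS\|v\|\,\dd\mathsf A\lesssim\int_\RS\|\db v\|\,\dd\mathsf A.
\end{equation}
Suppose that for some sections $v_n$, with $n\to\infty$ in $\N_*$, the left side is $1$ and the right side tends to $0$. The Cauchy transforms tend to $0$ in $L^1$, and the holomorphic parts form normal families. So a subsequence converges in $L^1$ on the smaller discs to a holomorphic section $v_\infty\not\equiv0$ of a limit bundle $L_\infty$, and $v_\infty(\infty^{(0)})=0$. By admissibility, the divisor of $\Psi_\infty$ is not special, so $v_\infty$ is a multiple of $\Psi_\infty$. But admissibility also gives $\Psi_\infty(\infty^{(0)})\ne0$. This contradiction proves \eqref{L1}.

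\section{$\db$-Analysis}
\label{sec:dbar}

\subsection{Lenses}

Choose five cutoff functions with values in $[0,1]$, independent of $n$:
\[
\begin{array}{c|c|c|c}
&\text{equal to $1$ near}&\text{supported in}&\text{smooth on $\overline\C$ except at}\\ \hline
\chi&K&V\setminus\Delta_0&\pm\ii c\text{ (Case I)}\\
\chi_J&J&O&\pm\ii c\text{ (Case I)},\ \infty\text{ (Case II)}\\
\chi_G&G&\{N_\iota>N_0\}&\pm b\\
\chi_i,\ i\in\{1,2\}&\Delta_i^\circ&\Pi_i&\text{the endpoints of }\Delta_i
\end{array}
\]
In each row, the sets and the support are taken in the sphere punctured at the points of the last column. There the first set is closed, and by Theorem~\ref{thm:ineq} it lies in the second, open, set. So the cutoffs exist.

We take the last four supported close to the sets on which they equal $1$. In particular, $\chi_J$ vanishes near $[-1,1]\setminus\Delta_1^\circ$, $\chi_G$ vanishes near $\pm1$ and near the imaginary axis, and $\chi_G,\chi_1,\chi_2$ live where $\rho_1,\rho_2$ are holomorphic and zero-free. In Case II we put $\chi_G:=0$, let $\chi_1,\chi_2$ depend only on $\arg(z\mp a)$ near $\pm a$, and let $\chi_J$ depend only on $\arg z$ near infinity, with support there in $\{2|\re z|\le|\im z|\}$.

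The global lens is opened by
\[
y_1:=\mathsf R_1,\qquad y_2:=\mathsf R_2-\chi r\mathsf R_1.
\]
By \eqref{jumps}, $y_1$ has the jump $\sigma_1Q$ on $0<|x|<a$, $y_2$ has the jump $\sigma_2Q$ on $a<|x|<1$, and they have no other jumps across $\R$. Let $\ell(z):=\frac1{2\pi\ii}\int_G\frac{\dd x}{x-z}$, and let $\delta_{i\iota}$ be the Kronecker symbol. Define $u$ on $\RS$ by
\begin{equation}
\label{u}
\left\{
\begin{aligned}
u^{(1)}&:=y_1+\chi_J\,y_2/(2r)-\delta_{1\iota}\chi_G\ell\sigma_1Q,\\
u^{(2)}&:=y_2-\delta_{2\iota}\chi_G\ell\sigma_2Q,\\
u^{(0)}&:=Q-\sgn(\im z)\big(\chi_1u^{(1)}/\sigma_1+\chi_2u^{(2)}/\sigma_2\big).
\end{aligned}
\right.
\end{equation}

Around each ramification point take the disc $|s|<\varrho$, where $\varrho$ is a small constant if $m=2$ and $\varrho:=n^{-1/4}$ if $m=3$. In Case II, let $\mathfrak B$ be a small fixed disc around $\infty^{(1)}$; otherwise let $\mathfrak B:=\varnothing$. Denote by $\RS_n$ the complement of all these discs, and put
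\[
M:=\sup_{\RS_n}\|u\|.
\]

\begin{lemma}
\label{lem:u}
The function $u$ is a locally Lipschitz section of $L_n$ away from the ramification points and, in Case II, from $\infty^{(1)}$. It equals $Q$ near $\infty^{(0)}$, so $0<M<\infty$. On $\RS_n$ we have $\|\db u\|\lesssim Me^{-\kappa\sqrt n}$. In $\mathfrak B$ the section is bounded and, with $s:=1/z$,
\begin{equation}
\label{conic}
\|\db u\|\lesssim M|s|^{-1}e^{-\kappa n|s|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The term with $\ell$ cancels the jump of $y_\iota$ on $G$. So the jump of $u^{(i)}$ across $\R$ is $\sigma_iQ$ on $\Delta_i^\circ$ and zero elsewhere. On $\Delta_i^\circ$ this gives
\[
u^{(0)}_\mp=Q\pm u^{(i)}_\mp/\sigma_i=\pm u^{(i)}_\pm/\sigma_i.
\]
Near $J$, the pair $\big(u^{(1)},u^{(2)}\big)$ equals
\begin{align*}
&\Big(\tfrac12\big(R_n^{(2)}+\rho R_n^{(1)}\big),\ R_n^{(1)}-R_n^{(2)}/\rho\Big)&&\text{in }H_1,\\
&\Big(\tfrac12\big(R_n^{(1)}+R_n^{(2)}/\rho\big),\ R_n^{(2)}-\rho R_n^{(1)}\Big)&&\text{in }H_2.
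\end{align*}
This gives the second line of \eqref{BVP} and shows that $u^{(0)}$ has no jump on $J$. Near $\Delta_0^\circ$ the pair is $(\mathsf R_1,\mathsf R_2)$, which gives the third line. The orders at infinity are those in \eqref{HP}.

At the unramified point over a hard or soft edge, the cutoffs entering $u$ are constant, there is no jump, and the growth is at most logarithmic. So $u$ is holomorphic there. It is also holomorphic near the points over infinity, except $\infty^{(1)}$ in Case II.

Now give the $k$-th component of a triple the weight $e^{-nN_k}$, and let $z$ range over a compact subset of $\C$ free of branch points. We have $\db y_2=-r y_1\db\chi$. The support of $\db\chi$ lies in $(H_1\cup H_2)\setminus K$. There $N_1-N_2$ is harmonic, non-positive, and not locally constant, hence negative. So $\db(Q,y_1,y_2)$ is exponentially small relative to $(Q,y_1,y_2)$.

The passage from this triple to $u$ consists of four steps. Each adds to a component $j$ the product of another component $k$, a cutoff, and a bounded function holomorphic off the axes. By Theorem~\ref{thm:ineq}, $N_j\ge N_k$ on the support of that cutoff, and $N_j>N_k$ on the support of its gradient. So in the weighted norm each step and its inverse are bounded, and the $\db$-derivative of each step is $\cO(e^{-\kappa n})$. Thus $\|\db u\|\lesssim Me^{-\kappa n}$ over the compact set.

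It remains to consider the triple points and $\mathfrak B$. Near a triple point only $\chi_1,\chi_2$ vary, and $w$ is the same on all sheets. The gradient of $\chi_i$ in the coordinate $s$ is $\cO(1/|s|)$. If $z\in\Pi_i$ is seen from $e$ at the angle $\vartheta\in(0,\pi/2)$ to $\Delta_i$, Proposition~\ref{prop:local} gives
\begin{equation}
\label{angle}
(N_0-N_i)(z)=\tfrac{3\sqrt3}2|s|^2\sin(2\vartheta/3)+\cO(|s|^4).
\end{equation}
Since $\vartheta$ is bounded below on the support of the gradient, \eqref{conic} holds here for $|s|\ge n^{-1/4}$. This gives the bound on $\RS_n$. In $\mathfrak B$ we have $\db u^{(1)}=u^{(2)}\db\chi_J/(2r)$. The points $z^{(2)}$ belong to $\RS_n$, so \eqref{conic} follows from Theorem~\ref{thm:ineq}(c).
\end{proof}

\subsection{Local Models}

Let $\omega:=e^{2\pi\ii/3}$. The functions $\Ai(\omega^l\xi)$ solve $f''=\xi f$, and by \cite[\S9.2, \S9.7]{DLMF}
\begin{equation}
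\label{Airy}
\sum_{l=0}^2\omega^l\Ai(\omega^l\xi)=0,\qquad
\Ai^{(k)}(\xi)=\frac{(-1)^k}{2\sqrt\pi}\,\xi^{k/2-1/4}e^{-\frac23\xi^{3/2}}\big(1+\cO(\xi^{-3/2})\big)
\end{equation}
for $k\in\{0,1\}$ and $\xi\to\infty$, $|\arg\xi|\le2\pi/3$.

Hard edges and triple points are served by one family of integrals. For $m\in\{2,3\}$, $q:=m-1$, and $0\le k\le q$, put
\[
W_k(\xi):=\int_0^\infty e^{-t^q/q-\xi/t}\,t^{k-1}\dd t,\qquad E_k(\xi):=-\oint_{|t|=1}e^{-t^q/q-\xi/t}\,t^{k-1}\dd t.
\]
The function $E_k$ is entire, and $E_k(-\xi)=(-1)^kE_k(\xi)$ if $m=3$.

\begin{lemma}
\label{lem:W}
The function $W_k$ continues from $\xi>0$ to the Riemann surface of $\log\xi$, and it grows at most logarithmically as $\xi\to0$ with bounded argument. It satisfies
\begin{gather}
\label{mono}
W_k(e^{2\pi\ii}\xi)-W_k(\xi)=E_k(\xi),\\
\label{ODE}
\xi W_0'=-W_q,\qquad W_k'=-W_{k-1}\quad(1\le k\le q).
\end{gather}
As $\xi\to\infty$ in closed subsectors of $|\arg\xi|<(m+1)\pi/q$,
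\begin{equation}
\label{Wasym}
W_k(\xi)=\sqrt{2\pi/m}\ \xi^{(k-q/2)/m}\exp\big(-\tfrac mq\xi^{q/m}\big)\big(1+\cO(\xi^{-q/m})\big).
\end{equation}
\end{lemma}

\begin{proof}
Let the path leave $0$ in the direction $\arg t=\arg\xi$, return along the unit circle to $\arg t=0$, and proceed to $+\infty$. This gives the continuation, the logarithmic bound, and \eqref{mono}. Differentiation under the integral sign and an integration by parts give \eqref{ODE}.

Put $\lambda:=\xi^{q/m}$ and $f(v):=v^q/q+1/v$. On $(0,\infty)$, $f$ has its minimum $m/q$ at $v=1$, and $f''(1)=m$. Let $v_-(x)<1<v_+(x)$ be the positive solutions of $f(v)=m/q+x$. The substitution $t=\xi^{1/m}v$ gives
\[
W_k(\xi)=\xi^{k/m}e^{-\lambda m/q}\int_0^\infty e^{-\lambda x}\beta(x)\,\dd x,\qquad\beta:=v_+^{k-1}v_+'-v_-^{k-1}v_-'.
\]
The function $\beta$ is algebraic, and $x^{1/2}\beta(x)$ is holomorphic at $0$ with value $\sqrt{2/m}$. Its other finite singularities can only come from the other critical values of $f$. These correspond to $x=\frac mq(v^{-1}-1)$ with $v^m=1$, $v\ne1$, and lie on the rays $|\arg x|=\pi/2+\pi/m$. Rotating the ray of integration between these rays and applying Watson's lemma, we obtain \eqref{Wasym} for $|\arg\lambda|<\pi+\pi/m$.
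\end{proof}

\subsection{Ramification Points}

\begin{lemma}
\label{lem:local}
At each ramification point $\e$ there is, for large $n$, a holomorphic section $v_\e$ of $L_n$ on $|s|\le2\varrho$ such that $\|u-v_\e\|\lesssim\epsilon_nM$ on the annulus $\varrho\le|s|\le2\varrho$.
\end{lemma}

\begin{proof}
Dividing $R_n^{(i)}$ by $\rho_i$ and $u^{(k)}$ by $\sigma_k$, as in Section~\ref{ssec:bundle}, we may assume that $\rho_1=\rho_2=1$ near $e$. Define $\Phi_*$ by dropping the term $\cO(s^4)$ in Proposition~\ref{prop:local}; thus $\Phi_*=\Phi$ if $m=2$. Since $n\varrho^4=1$ at a triple point, $\fr\Phi_*^n$ is always a holomorphic frame of $L_n$ with $\|\fr\Phi_*^n\|\asymp1$ on $|s|\le2\varrho$.

Near $\e$, formulae \eqref{u} express $u$ through the following \emph{local data} $y$.
\begin{itemize}
\item At a hard edge of $\Delta_i$, $y=(Q,y_i)$. At a triple point, $y=(Q,y_1,y_2)$. The first entry is holomorphic. Each $y_i$ is holomorphic off $\Delta_i$, has the first entry as its jump, and grows at most logarithmically at $e$.
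\item At a soft edge, $y$ is a triple of holomorphic functions with sum zero. At $\pm b$ these are $Q$, $-y_{\iota+}$, $y_{\iota-}$, where $y_{\iota\pm}$ are the continuations of $y_\iota$ from the upper and lower half-discs. At $\pm\ii c$ they are $R_n^{(2)}-R_n^{(1)}$, $R_n^{(1)}$, $-R_n^{(2)}$.
\end{itemize}
The same formulae assign to any tuple $y$ with these properties a section $u[y]$ on the punctured disc. It is continuous, by the computation in Lemma~\ref{lem:u}, and depends linearly on the value $y(z)$. We claim that there are local data $y^0,\dots,y^{m-1}$ such that
\begin{equation}
\label{model}
u[y^k]=s^k\,\fr\Phi_*^n\big(1+\cO(\epsilon_n)\big)\quad\text{on the annulus},
\end{equation}
and such that the determinant formed from their first $m$ entries is a constant multiple of $e^{mn\phi}$.

Assume this for the moment. Evaluate $u[y^k]/(\fr\Phi_*^n)$ at the $m$ points $e^{2\pi\ii j/m}s$ over one $z$, and divide by $s^k$. By \eqref{model}, the result is the invertible matrix $\big(e^{2\pi\ii jk/m}\big)$ up to $\cO(\epsilon_n)$. In particular the above determinant is not zero, and the actual data can be written as $y=\sum_kg_k(z)y^k$. By Cramer's rule, the $g_k$ have no jumps and grow at most like a power of a logarithm, so they are holomorphic. Inverting the same matrix in $u=\sum_kg_ku[y^k]$ gives $|g_ks^k|\lesssim M$ on the annulus. Hence
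\[
v_\e:=\fr\Phi_*^n\sum_{k=0}^{m-1}g_k(z)s^k
\]
has the required property.

To prove the claim, it suffices to cover the annulus by finitely many closed sectors and to show that on each of them
\begin{equation}
\label{sector}
u[y^k]=\mathrm{const}\cdot n^{\alpha_k}s^{k-(m-1)/2}\,\Phi_*^n\big(1+\cO(\epsilon_n)\big),
\end{equation}
with a non-zero constant that may depend on the sector but not on $n$. Indeed, $u[y^k]/(s^k\fr\Phi_*^n)$ is continuous on the annulus. In view of \eqref{frame}, its leading constants on adjacent sectors must then agree, and rescaling $y^k$ gives \eqref{model}.

\emph{Hard edges and triple points.} Let $\xi:=n^{m/q}\zeta$. On the annulus $|\xi|^{-q/m}=n^{-1}|s|^{-q}\asymp\epsilon_n$. We assume that $\zeta$ increases along $\R$; otherwise change the sign of the first entry below. Take
\[
y^k:=e^{n\phi}\big(E_k(\xi),\,W_k(\xi)\big)\quad\text{or}\quad y^k:=e^{n\phi}\big(E_k(\xi),\,W_k(\xi),\,-(-1)^kW_k(-\xi)\big),
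\]
with principal branches. These are local data by \eqref{mono} and the parity of $E_k$. Without the factor $e^{n\phi}$, each column of the matrix $(y^k)_k$ solves the system \eqref{ODE}. This system has trace zero, so the determinant is as claimed.

Let $i=1$ at a triple point. On $\RS^{(i)}$ we have $u[y^k]=e^{n\phi}W_k(\xi)$, and \eqref{sector} is \eqref{Wasym}. On $\RS^{(0)}$, assume for now that $\re\xi\le0$ if $m=3$. Then \eqref{mono} gives, for $\pm\im\xi\ge0$,
\[
e^{-n\phi}u[y^k]=E_k(\xi)\mp\chi_iW_k(\xi)=\mp W_k(e^{\mp2\pi\ii}\xi)\pm(1-\chi_i)W_k(\xi).
\]
The argument of $e^{\mp2\pi\ii}\xi$ is at most $2\pi$ in modulus if $m=2$, and at most $3\pi/2$ if $m=3$. So \eqref{Wasym} applies. The corresponding root $s$ is the one reached from $\RS^{(i)}$ through $\Delta_i$, and it lies on $\RS^{(0)}$. Thus the first term has the form \eqref{sector}. The second term vanishes near $\Delta_i$. Elsewhere it is smaller than the first by a factor $\cO\big(e^{-\kappa n|s|^q}\big)=\cO(\epsilon_n)$; for $m=3$ see \eqref{angle}.

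At a triple point, the map $s\mapsto-s$ preserves $\Phi_*$ and exchanges $\RS^{(1)}$ with $\RS^{(2)}$. Also, the first and third entries of $y^k$ are $(-1)^ke^{n\phi}(E_k,-W_k)(-\xi)$. So the same computation covers $\RS^{(2)}$ and the half $\re\xi\ge0$ of $\RS^{(0)}$.

\emph{Soft edges.} The two branches of $N$ agree on three arcs issuing from $e$, one of which is the cut. They bound the sectors $\Sigma_l:=\{|\arg(\omega^l\zeta)|\le\pi/3\}$, $l\in\{0,1,2\}$. The sector opposite to the cut is bisected by $G$ or by $J$. Attach the three functions of $y$, in the order listed above, to this sector and then to the upper and lower sectors (at $\pm b$) or to the right and left sectors (at $\pm\ii c$). Write $B_l$ for the function attached to $\Sigma_l$.

Consider the half of $\Sigma_l$ adjacent to $\Sigma_{l'}$. Over it, \eqref{u} reads
\begin{equation}
\label{valley}
u=\begin{cases}\pm B_l&\text{on the sheet with the smaller }N,\\ \pm B_{l'}+\psi B_l&\text{on the sheet with the larger }N.\end{cases}
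\end{equation}
Here $\psi$ is bounded on the annulus and vanishes near $\Sigma_l\cap\Sigma_{l'}$. Indeed, as we move from the bisector $G$ to the cut, $\psi$ equals, up to sign, $\chi_G\ell$, $\chi_\iota$, $1-\chi_\iota$ on the three successive half-sectors. Starting from $J$, it equals $\chi_J/2$, $1-\chi$, $\chi$.

Let $\xi:=n^{2/3}\zeta$, and define $y^k$, $k\in\{0,1\}$, by
\[
B_l:=e^{n\phi}\frac{\dd^k}{\dd\xi^k}\Big[\omega^l\Ai(\omega^l\xi)\Big].
\]
The sum is zero by \eqref{Airy}, and the determinant is $e^{2n\phi}$ times a constant Wronskian. In \eqref{valley} the asymptotic formula \eqref{Airy} applies to both $B_l$ and $B_{l'}$, and $\psi B_l$ is exponentially smaller than $B_{l'}$. This gives \eqref{sector} with the error $\cO(1/n)$.
\end{proof}

\subsection{Final Estimate}

Let $\theta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\tilde u:=u+\theta(|s|/\varrho)\,(v_\e-u)
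\]
near each $\e$, and $\tilde u:=u$ elsewhere. This is a bounded section of $L_n$, holomorphic in the discs $|s|<\varrho$. For $\z\notin\mathfrak B$,
\[
\int_\RS\frac{\|\db\tilde u(\w)\|}{d(\z,\w)}\,\dd\mathsf A(\w)\lesssim\epsilon_nM.
\]
There are three contributions to check. The derivative of $\theta$ gives a density $\cO(\epsilon_nM/\varrho)$ by Lemma~\ref{lem:local}, and the integral of $1/d$ over a disc of radius $2\varrho$ is $\cO(\varrho)$. The derivative of $u$ on $\RS_n$ gives $\cO(Me^{-\kappa\sqrt n})$ by Lemma~\ref{lem:u}. Finally, in Case II the density \eqref{conic} has integral $\cO(Mn^{-1/2})$ over $\mathfrak B$, and it is exponentially small outside the concentric disc of half the radius.

Let $n\in\N_*$ be large, and let $\lambda$ be the coefficient of $z^{2n}$ in $Q$. The section $\tilde u-\lambda C_n\Psi_n$ vanishes at $\infty^{(0)}$, so \eqref{apriori} applies to it. Together with Lemma~\ref{lem:local} this yields
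\[
\|u-\lambda C_n\Psi_n\|\lesssim\epsilon_nM\quad\text{on }\RS_n.
\]
Hence $M\le|\lambda C_n|+\cO(\epsilon_n)M$, and so $0<M\le2|\lambda C_n|$ for large $n$. No constant depends on the choice of $Q$. Thus every non-zero solution of \eqref{HP} has degree exactly $2n$, and the monic solution is unique. For it,
\begin{equation}
\label{final}
\|u-C_n\Psi_n\|\lesssim\epsilon_n|C_n|\quad\text{on }\RS_n.
\end{equation}

\subsection{Asymptotics of Hermite-Pad\'e Approximants}

Fix one of the four formulae of Theorem~\ref{thm:main} and a compact subset $Z$ of its domain. Each leading term in it is, up to a zero-free factor, $\Psi_n(\z)$, where $z\mapsto\z$ is a holomorphic lift of that domain to $\RS$. The lift of $Z$ lies in $\RS_n$ if the discs are small. In Case II this uses $\infty\in\Gamma_i$, which follows from Theorem~\ref{thm:ineq}(c). The points of $\cD_n$ outside the lifted domain stay at a positive distance from the lift of $Z$. So \eqref{lower} shows that
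\[
\epsilon_n/\|\Psi_n(\z)\|=\cO(\epsilon_n;X)\quad\text{on }Z,
\]
with the multi-set $X$ of the theorem. By \eqref{final}, it remains only to express $Q$ and $R_n^{(i)}$ through $u$. We are free to adapt the cutoffs to $Z$.

If $Z\cap(\Delta_1\cup\Delta_2)=\varnothing$, take $\chi_1=\chi_2=0$ on $Z$. Then $Q=u^{(0)}$, which gives the first line of \eqref{mainA}. If $Z\subset\Pi_i$, take $\chi_i=1$ on $Z$. Then $Q=u^{(0)}+\sgn(\im z)u^{(i)}/\sigma_i$, which by \eqref{cont} gives the first line of \eqref{mainB}.

Now let $Z\subset\overline\C\setminus(F_i\cup\Gamma_i)$ or $Z\subset V_i$. The closed gap in $H_i$ lies in $F_i$, and in Case III both gaps do. So we may take $\chi_G=0$ on $Z\cap H_i$, and on all of $Z$ in Case III. In Case I, $\chi_G$ does not enter $u^{(1)}$, and we take its support disjoint from that of $\chi_J$. Since $\chi=1$ on the support of $\chi_J$, inverting \eqref{u} on $Z$ gives
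\begin{equation}
\label{invert}
R_n^{(i)}=\begin{cases}u^{(1)}-\chi_Ju^{(2)}/(2r)&\text{in }H_{3-i},\\ \chi ru^{(1)}+(1-\chi_J/2)\,u^{(2)}&\text{in }H_i.\end{cases}
\end{equation}
If $Z\subset V_i$, take $\chi=1$ and $\chi_J=0$ on $Z$. Then $R_n^{(i)}=ru^{(1)}+u^{(2)}$, which gives the second line of \eqref{mainB}.

Finally, let $Z$ miss $F_i\cup\Gamma_i$; note that $\pm\ii c\in\Gamma_i$ in Case I. By compactness, $N_1-N_2\ge\kappa$ on the part of $Z$ where $\chi_J\ne0$, and on $Z\cap H_i\cap O$, where $\chi=1$. On these sets the terms of \eqref{invert} containing $u^{(2)}$ are exponentially small in the norm at $z^{(1)}$, relative to $|C_n|$. On $(Z\cap H_i)\setminus O$ we have $\chi_J=0$, and $N_2-N_1\ge\kappa$ wherever $\chi\ne0$. There the term containing $u^{(1)}$ is exponentially small in the norm at $z^{(2)}$. In each case the remaining term is the one selected in \eqref{hat}, and the imaginary axis is included by continuity. This gives the second line of \eqref{mainA} and completes the proof of Theorem~\ref{thm:main}. \qed

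\end{document}
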